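\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\BPP}{\mathsf{BPP}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Recognizing and Properly Learning Read-$k$ Determinants\\ is NP-Hard for Every $k\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
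A read-$k$ determinant is the determinant of a matrix of variables and constants in which no variable occurs more than $k$ times. The matrix may have any size. Read-once determinants were recently shown to be properly learnable in randomized polynomial time. We show that this is where tractability ends. For every fixed $k\ge2$ and over every field, it is $\NP$-hard to decide whether a polynomial is a read-$k$ determinant, even when the polynomial has constant degree and is given by the list of its monomials. Hardness persists if almost a linear number of the variables may be read arbitrarily often.

It follows that read-$k$ determinants cannot be properly learned in polynomial time for any $k\geq 2$, unless $\NP=\RP$. As another application, we show that the principal minor assignment problem becomes $\NP$-hard when the indices are grouped in pairs.
\end{abstract}

\section{Introduction}

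Every multivariate polynomial $f$ over a field $\F$ has a \emph{determinantal representation}
\begin{equation}\label{eq:rep}
f=\det(A_0+z_1A_1+\dots+z_nA_n),
\end{equation}
where the $A_i$ are square matrices over $\F$~\cite{Val79}. The best known measure of such a representation is the size of the matrices. A second measure ignores the size and asks how often each variable is used. We call $f$ a \emph{read-$k$ determinant} if it is the determinant of a matrix whose entries are variables and constants, with each variable in at most $k$ entries. This holds if and only if $f$ has a representation~\eqref{eq:rep} with $\rank A_i\le k$ for all $i\geq1$ (see Lemma~\ref{lem:separate}). The case $k=1$ captures bipartite matching and linear matroid intersection (see~\cite{GT20}). The case $k=2$ already contains the determinant of the Tutte matrix of a general graph. Explicit polynomials outside these classes were given by Aravind and Joglekar~\cite{AJ15} for $k=1$, and by Hrube\v{s} and Joglekar~\cite{HJ25} for larger $k$.

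This paper is about the complexity of finding such representations. For a fixed $k$, there are two natural questions.
\begin{description}
\item[Question 1 (recognition).] Given a polynomial, can we efficiently decide whether it is a read-$k$ determinant?
\item[Question 2 (proper learning).] Given black-box access to a read-$k$ determinant, can we efficiently find a representation~\eqref{eq:rep} of it with $\rank A_i\le k$ for all $i\ge1$?
\end{description}

Efficient proper learning is known for few classes of polynomials. Examples are read-once formulas~\cite{BHH95} and read-once oblivious algebraic branching programs (ROABPs) with a known variable order~\cite{BBB00}. Recently, Aravind, Chatterjee, Ghosh, Gurjar, Raj and Saha~\cite{ACG26} added read-once determinants to this list. They solve Question~2 for $k=1$ in randomized polynomial time, over fields of size greater than $n^6$ in which square roots can be computed efficiently. Checking the output of their algorithm at a random point solves Question~1 for $k=1$ as well. To the best of our knowledge, neither an efficient algorithm nor a hardness result was known for any $k\ge2$.

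Several related problems are known to be $\NP$-hard. They include tensor rank~\cite{Has90}, deciding whether one polynomial is an affine projection of another~\cite{Kay12}, and finding the best variable order for an ROABP~\cite{BDGT24}. In those problems the size or the shape of the representation is prescribed. A hardness proof for Question~1 has to rule out matrices of every size, with arbitrary constants and arbitrary cancellations.

We answer both questions in the negative for every $k\ge2$, under the usual complexity assumptions. For recognition we prove hardness with a gap.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge2$, a constant $0<\varepsilon<1$ and a field $\F$. Given the list of monomials of an $n$-variate polynomial $f$ of degree at most $2k+1$, with at most $n$ monomials and all nonzero coefficients equal to $1$, it is $\NP$-hard to distinguish between the following two cases.
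\begin{enumerate}
\item $f$ is a read-$k$ determinant, with a matrix of size $O(n)$ whose constants are $0$ and $\pm1$.
\item In every representation~\eqref{eq:rep} of $f$, of any size and over any extension of $\F$, at least $n^{1-\varepsilon}$ of the matrices $A_1,\dots,A_n$ have rank greater than $k$.
\end{enumerate}
\end{theorem}

The polynomials are given explicitly, so the obstacle to learning is computational and has nothing to do with the number of queries. In the next theorem, $\F$ is $\mathbb{Q}$ or a finite field. A finite field may depend on $n$, provided that it can be constructed in time polynomial in $n$.

\begin{theorem}\label{thm:learn}
Let $k\ge2$. Suppose that a randomized polynomial-time algorithm, given black-box access to a read-$k$ determinant $f$ over $\F$, outputs with probability at least $2/3$ a representation~\eqref{eq:rep} of $f$ with $\rank A_i\le k$ for all $i\geq 1$. Then $\NP=\RP$. This remains true if the algorithm is also given the monomials of $f$, and is allowed to exceed the rank bound on fewer than $n^{1-\varepsilon}$ variables, for a fixed $0<\varepsilon<1$.
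\end{theorem}

Together with~\cite{ACG26}, this settles Questions 1 and 2 for every fixed $k$. Our results do not exclude learners that output a general circuit, or that read every variable more than $k$ times.

\subsection{Applications}

\paragraph{Principal minor assignment.}
The principal minor assignment problem asks for a matrix with prescribed principal minors. Equivalently, given a multilinear polynomial $g$ with $g(0)=1$, it asks for a matrix $A$ with $\det(I+ZA)=g$, where $Z$ is the diagonal matrix of the variables. The algorithm of~\cite{ACG26} solves this from black-box access to $g$.

Now divide the indices into groups of sizes $d_1,\dots,d_n$, and let
\[
Z_d=z_1I_{d_1}\oplus\dots\oplus z_nI_{d_n}.
\]
The coefficient of $z_1^{s_1}\cdots z_n^{s_n}$ in $\det(I+Z_dA)$ is the sum of the principal minors of $A$ that use $s_i$ indices from the $i$th group, for every $i$. Representations of this form were studied by Grinshpan, Kaliuzhnyi-Verbovetskyi and Woerdeman~\cite{GKW13}. The smallest conceivable group sizes are $d_i=\deg_{z_i}g$. We show that groups of size two already make the problem hard.

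\begin{theorem}\label{thm:pmap}
Fix $k\ge2$ and a field $\F$. Given $d_1,\dots,d_n$ and the list of monomials of a polynomial $g$ with $g(0)=1$, it is $\NP$-hard to decide whether $g=\det(I+Z_dA)$ for some matrix $A$ over $\F$. This holds when $d_i=k$ for all $i$. It also holds when $d_i=\deg_{z_i}g\le k$ for all $i$.
\end{theorem}

\paragraph{Algebraic branching programs.}
In the first case of Theorem~\ref{thm:main}, our polynomial is computed by a branching program in which every variable labels at most $k$ edges. Hence Theorems~\ref{thm:main} and~\ref{thm:learn} also apply to these programs, and to every class that lies between them and read-$k$ determinants.

\subsection{Proof overview}

We reduce from the problem of coloring the vertices of a hypergraph with two colors so that no triple is monochromatic. From a hypergraph we construct a set $\cP$ of monomials, and the polynomial is
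\[
f=\sum_{p\in\cP}t_p\,p,
\]
with a new variable $t_p$ for each $p$.

\paragraph{Two trees.}
Take two rooted trees whose edges are labeled by variables, and give each node the product of the labels on its path from the root. Suppose that every $p\in\cP$ is the product of a node of the first tree and a node of the second. Joining these two nodes by an edge labeled $t_p$ gives a branching program for $f$. It yields a read-$k$ determinant if each variable labels at most $k$ edges of the two trees together.

A vertex $i$ is represented by a variable $w_i$, and its color is the tree that contains $w_i^k$. A triple, say $(1,2,3)$, has two variables $x,y$ and contributes the \emph{link monomials}
\[
w_1^k\,xy,\qquad w_2^k\,x,\qquad w_3^k\,y.
\]
Further monomials force each tree to contain both $x$ and $y$, and use up all of their reads. If the three vertices have the same color, then the opposite tree must contain the four nodes $1,x,y,xy$. The remaining reads do not suffice for this. A similar obstruction is known in phylogenetics as the four-gamete condition (see~\cite{Gus91}).

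For example, let $k=2$, where the further monomials are $x^2y$ and $xy^2$. Give the vertices $1,2,3$ the colors $1,1,2$. We put the paths $w_1w_1$ and $w_2w_2$ and two single edges $x$ and $y$ in the first tree. We put the paths $w_3w_3$ and $xy$ in the second. Then all five monomials split as required:
\[
w_1^2\cdot xy,\qquad w_2^2\cdot x,\qquad y\cdot w_3^2,\qquad x\cdot xy,\qquad y\cdot xy.
\]

\paragraph{Kernel vectors in place of trees.}
An arbitrary representation $f=\det M$ need not look like two trees. However, setting all $t_p$ to zero gives a singular matrix with a right kernel vector $u$ and a left kernel vector $v$. Every $p\in\cP$ is a bilinear form in $u$ and $v$, so these vectors can play the roles of the trees.

\paragraph{No kernel vector spans a square.}
The main step shows that the entries of $v$ cannot span $1,x,y,xy$. Rank bounds alone do not imply this. Indeed, take a generic $5\times5$ skew-symmetric matrix with $x$ in position $(1,2)$ and $y$ in position $(3,4)$. It reads both variables twice, and its kernel vector does span these four monomials.

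We therefore use the fact that $f$ is exactly linear in the variables $t_p$. Multiplying all $t_p$ by a scalar $\lambda$ changes the matrix but fixes the curve $f=0$ in the $(x,y)$-plane. By Gauss's lemma, the poles of $v$ on this curve are then inherited by the left kernel vector for general $\lambda$. If $v$ spanned $1,x,y,xy$, the right kernel vector would have so few poles that it would extend from the curve to the whole plane. This is impossible for a nonsingular matrix (Lemma~\ref{lem:poles}). The last implication adapts a classical fact about determinantal curves (see~\cite{Bea00}). The same lemma shows that each $w_i$ occurs in only one of $u$ and $v$, which defines the coloring.

\paragraph{Following a link.}
It remains to show that if $w_i$ occurs only in $u$, then a monomial $w_i^k\,m\in\cP$ puts $m$ in the span of $v$. For this we prove that the coefficient of $w_i^k$ in $u$ does not depend on $x$ or $y$. The proof counts the common zeros of the entries of $u$, with multiplicity, in two ways (Lemma~\ref{lem:link}).

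\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $k\geq 2$ is fixed. For a vector $u$ of polynomials, $\deg_z u$ is the largest degree of an entry in the variable $z$. A polynomial has \emph{bidegree at most $(i,j)$} in $(x,y)$ if its degrees in $x$ and $y$ are at most $i$ and $j$. We write $\adj M$ for the adjugate of $M$. We will use the fact that a matrix of rank one over a unique factorization domain is the product of a column and a row over that domain.

\subsection{Determinantal representations}

Let $M$ be a square matrix of affine linear forms. The \emph{rank of a variable} $z$ in $M$ is the rank of its coefficient matrix.

\begin{definition}
A variable $z$ is \emph{separated} in $M$ if it occurs in exactly $k$ entries, these entries are equal to $z$ and lie in distinct rows and distinct columns, and no other variable occurs in these rows and columns.
\end{definition}

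A variable that is separated in $M$ is also separated in $M^T$. Every minor of $M$ has degree at most $k$ in such a variable. The next two lemmas are standard. For the first, see~\cite[Lemma 4.3]{GT20} when $k=1$. The second goes back to Valiant~\cite{Val79}. We prove both in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:separate}
Let $Z$ be a set of variables that have rank at most $k$ in $M$. Then there is a matrix $M'$ of affine linear forms with $\det M'=\det M$, in which every variable of $Z$ is separated and no other variable occurs in more entries than in $M$.
\end{lemma}

\begin{lemma}\label{lem:abp}
Let $G$ be an acyclic digraph with $r$ nodes and no parallel edges, whose edges are labeled by variables. Let $f$ be the sum, over all paths from a node $s$ to a node $s'$, of the product of the labels on the path. Then $f$ is the determinant of a matrix of size $r+2$ whose entries are variables and $0,\pm1$. Each variable occurs in this matrix as many times as it occurs as a label.
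\end{lemma}

\subsection{The surface $\PP^1\times\PP^1$}

We use homogeneous coordinates $(x_0:x_1)$ and $(y_0:y_1)$, with $x=x_1/x_0$ and $y=y_1/y_0$. The four points with $x,y\in\{0,\infty\}$ are called \emph{corners}. The global sections of the line bundle $\cO(i,j)$ are the forms of bidegree $(i,j)$. Over any field,
\begin{equation}\label{eq:cohom}
\chi(\cO(i,j))=(i+1)(j+1)\qquad\text{and}\qquad H^1(\cO(-1,-1))=0,
\end{equation}
where $\chi$ is the Euler characteristic. Both facts follow from the cohomology of $\PP^1$ (see~\cite[Chapter III]{Har77}) and the K\"unneth formula.

\subsection{Valuations on a curve}\label{sec:val}

Let $L$ be a field, and let $C\subset\PP^1\times\PP^1$ be an integral curve over $L$ defined by a form of bidegree $(k,k)$. Assume that $C$ is \emph{regular}, so that the local ring at every closed point $q$ is a discrete valuation ring. We do not need $C$ to be smooth. Let $\nu_q$ be the corresponding valuation on the function field $L(C)$.

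We extend $\nu_q$ to the polynomial ring $L(C)[\lambda]$ by taking the minimum over the coefficients. We extend it to vectors and matrices by taking the minimum over the entries. Gauss's lemma gives
\begin{equation}\label{eq:gauss}
\nu_q(\alpha\beta^T)=\nu_q(\alpha)+\nu_q(\beta)\qquad\text{for all vectors $\alpha,\beta$ over $L(C)[\lambda]$.}
\end{equation}
Denote the pole orders of $x$ and $y$ at $q$ by $d'_q=\max(0,-\nu_q(x))$ and $d''_q=\max(0,-\nu_q(y))$, and put $d_q=d'_q+d''_q$. A polynomial of bidegree at most $(i,j)$ has valuation at least $-id'_q-jd''_q$ at $q$. Moreover,
\begin{equation}\label{eq:square}
\min\{\nu_q(1),\nu_q(x),\nu_q(y),\nu_q(xy)\}=-d_q.
\end{equation}
Conversely, a function with few poles is a polynomial of low degree. For a proof, see Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:lift}
Let $\varphi\in L(C)$ satisfy $\nu_q(\varphi)\ge-(k-1)d_q$ for every closed point $q$ of $C$. Then $\varphi$ is the restriction to $C$ of a polynomial in $L[x,y]$ of bidegree at most $(k-1,k-1)$.
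\end{lemma}

\section{From Colorings to Read-$k$ Determinants}\label{sec:reduction}

An \emph{instance} $H=(V,E)$ consists of a finite set $V$ of vertices and a set $E$ of ordered triples $e=(e_1,e_2,e_3)$ of vertices. A map $c:V\to\{1,2\}$ is a \emph{proper coloring} if it is not constant on any triple. Deciding whether $H$ has a proper coloring is the monotone not-all-equal satisfiability problem, which is $\NP$-complete~\cite{Sch78}.

\begin{definition}\label{def:f}
Let $Z_H$ consist of two variables $w_i,\bar w_i$ for each $i\in V$ and two variables $x_e,y_e$ for each $e\in E$. Let $\cP_H$ be the set consisting of the monomial $1$ and the following monomials.
\begin{enumerate}
\item For each $i\in V$, the \emph{vertex monomials} $\;w_i^k,\;\ \bar w_i^k,\;\ w_i^k\bar w_i^k$.
\item For each $e\in E$, the \emph{triple monomials} $\;x_e^ky_e,\;\ x_ey_e^k,\;\ x_e^{k-1}y_e^k$.
\item For each $e\in E$, the \emph{link monomials} $\;w_{e_1}^kx_ey_e,\;\ w_{e_2}^kx_e,\;\ w_{e_3}^ky_e$.
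\end{enumerate}
With a new variable $t_p$ for each $p\in\cP_H$, define $f_H=\sum_{p\in\cP_H}t_p\,p$.
\end{definition}

When $k=2$, the last two triple monomials coincide. The polynomial $f_H$ has degree at most $2k+1$, and its degree in each variable of $Z_H$ is exactly $k$.

\begin{lemma}\label{lem:complete}
If $H$ has a proper coloring, then $f_H$ is the determinant of a matrix of size $O(|V|+|E|)$ whose entries are variables and $0,\pm1$. Each variable of $Z_H$ occurs in $k$ entries, and each $t_p$ occurs in one entry.
\end{lemma}

\begin{proof}
Let $c$ be a proper coloring. We build rooted trees $T_1$ and $T_2$ by attaching labeled paths to their roots. The \emph{monomial of a node} is the product of the labels on its path from the root.

For each $i\in V$, attach a path of $k$ edges labeled $w_i$ to $T_{c(i)}$, and a path of $k$ edges labeled $\bar w_i$ to the other tree. For each $e\in E$, put $\sigma=c(e_1)$ and $\tau=3-\sigma$, and do the following.
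\begin{itemize}
\item To $T_\sigma$, attach one edge labeled $x_e$ and, separately, a path of $k-1$ edges labeled $y_e$.
\item To $T_\tau$, attach a path of $k$ edges. Its first two labels are $x_e,y_e$ if $c(e_2)=\sigma$, and $y_e,x_e$ otherwise. Its other $k-2$ labels are $x_e$.
\end{itemize}
Every variable of $Z_H$ labels exactly $k$ edges.

We claim that each $p\in\cP_H$ is the product of the monomials of a node of $T_1$ and a node of $T_2$. This is clear for $1$ and for the vertex monomials. The triple monomials and the first link monomial split as follows, with the factor from $T_\sigma$ written first:
\[
x_e\cdot x_e^{k-1}y_e,\qquad y_e^{k-1}\cdot x_ey_e,\qquad y_e^{k-1}\cdot x_e^{k-1}y_e,\qquad w_{e_1}^k\cdot x_ey_e.
\]
Consider $w_{e_2}^kx_e$. If $c(e_2)=\tau$, we take $x_e$ from $T_\sigma$. If $c(e_2)=\sigma$, then $x_e$ is the first label of the path in $T_\tau$, and we take it from there. Consider $w_{e_3}^ky_e$. If $c(e_3)=\tau$, we take $y_e$ from $T_\sigma$. If $c(e_3)=\sigma$, then $c(e_2)\ne\sigma$ because $c$ is proper. So $y_e$ is the first label of the path in $T_\tau$. This proves the claim.

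Direct $T_1$ away from its root $s$, and direct $T_2$ towards its root $s'$. For each $p\in\cP_H$, add an edge labeled $t_p$ from the chosen node of $T_1$ to the chosen node of $T_2$. Different monomials use different pairs of nodes. Each path from $s$ to $s'$ uses exactly one of the new edges, and the edge $t_p$ lies on exactly one such path, whose labels multiply to $t_p\,p$. Now apply Lemma~\ref{lem:abp}.
\end{proof}

\section{From Determinantal Representations to Colorings}\label{sec:sound}

In this section we prove the converse of Lemma~\ref{lem:complete}, in a local form. A \emph{sub-instance} of $H$ is an instance $H'=(V',E')$ with $V'\subseteq V$ and $E'\subseteq E$.

\begin{theorem}\label{thm:sound}
Let $f_H=\det M$, where $M$ is a matrix of affine linear forms over any field $\F$. Let $H'$ be a sub-instance of $H$ such that every variable of $Z_{H'}$ has rank at most $k$ in $M$. Then $H'$ has a proper coloring.
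\end{theorem}

There is no assumption on the size $N$ of $M$ or on the ranks of the other variables. By Lemma~\ref{lem:separate}, we assume for the rest of the section that every variable of $Z_{H'}$ is separated in $M$. We write $\cP=\cP_H$ and
\[
M=M_0+\sum_{p\in\cP}t_pE_p,
\]
where the $E_p$ are constant matrices and $M_0$ involves only the variables of $Z_H$.

\subsection{The kernel vectors}

\begin{lemma}\label{lem:uv}
There are vectors $u,v\in\F[Z_H]^N$ such that $\adj M_0=uv^T$, $M_0u=0$, $v^TM_0=0$, and
\begin{equation}\label{eq:bilinear}
p=v^TE_p\,u\qquad\text{for every }p\in\cP.
\end{equation}
Moreover, $\deg_zu+\deg_zv=k$ for every $z\in Z_{H'}$.
\end{lemma}

\begin{proof}
Setting all $t_p$ to zero gives $\det M_0=0$. Differentiating $\det M=f_H$ with respect to $t_p$ at $t=0$ gives $\tr(\adj(M_0)E_p)=p$. So $\adj M_0$ is nonzero, and hence it has rank one. Write it as $uv^T$ with polynomial vectors $u$ and $v$. Then~\eqref{eq:bilinear} follows, and $M_0\adj M_0=\adj(M_0)M_0=0$ gives $M_0u=0$ and $v^TM_0=0$.

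Let $z\in Z_{H'}$. The entries of $uv^T$ are minors of $M_0$ up to sign, so $\deg_zu+\deg_zv\le k$. Some $p\in\cP$ has degree $k$ in $z$, so equality holds by~\eqref{eq:bilinear}.
\end{proof}

We fix such $u$ and $v$. Replacing $M$ by $M^T$ preserves all our assumptions and exchanges $u$ and $v$. Hence every statement below also holds with $u$ and $v$ exchanged.

\subsection{Poles of the kernel vectors}

In this subsection, $(x,y)$ is either a pair $(w_i,\bar w_i)$ with $i\in V'$ or a pair $(x_e,y_e)$ with $e\in E'$. Let $K=\F(Z_H\setminus\{x,y\})$ and $L=K(t_p:p\in\cP)$. We regard each $p\in\cP$ as a monomial in $x,y$ with a nonzero coefficient in $K$, and we let $\hat p$ be its homogenization to bidegree $(k,k)$. Let $C\subset\PP^1\times\PP^1$ be the curve over $L$ defined by
\[
\hat f=\sum_{p\in\cP}t_p\,\hat p.
\]

\begin{lemma}\label{lem:regular}
The curve $C$ is integral and regular.
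\end{lemma}

\begin{proof}
Both $x$ and $y$ occur in $\cP$ with exponent $0$ and with exponent $k$. So none of $x_0,x_1,y_0,y_1$ divides all the monomials $\hat p$. This has two consequences. First, $\hat f$ is linear in the $t_p$ with coprime coefficients, so it is irreducible over $K[t]$. By Gauss's lemma it is irreducible over $L$, and $C$ is integral. Second, the $\hat p$ have no common zero outside the four corners.

The curve $C$ is the generic fiber of the hypersurface $X=\{\hat f=0\}$ in $(\PP^1\times\PP^1\times\mathbb{A}^{\cP})_K$ under the projection to $\mathbb A^\cP$. Thus each local ring of $C$ is a local ring of $X$. Where some $\hat p$ is nonzero, we can solve $\hat f=0$ for $t_p$, so $X$ is smooth there. It remains to consider the corners at which all $\hat p$ vanish.

For the pair $(w_i,\bar w_i)$ there is no such corner, because of the monomial $1$ and the vertex monomials. For the pair $(x_e,y_e)$, the monomial $1$ does not vanish at $(0,0)$. At the corners $(\infty,0)$, $(0,\infty)$ and $(\infty,\infty)$, the homogenized triple monomials $x^ky$, $xy^k$ and $x^{k-1}y^k$ are the local coordinates $y$, $x$ and $1/x$, respectively. Since the $t_p$ are distinct indeterminates, the local equation of $C$ has a nonzero linear term at each of these corners. So $C$ is regular there as well.
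\end{proof}

We can now use the notation of Section~\ref{sec:val}, and view $u$ and $v$ as vectors over $L(C)$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:poles}
There is a closed point $q$ of $C$ with $\nu_q(v)>-d_q$.
\end{lemma}

\begin{proof}
Suppose that $\nu_q(v)\le-d_q$ for every $q$. Let $\lambda$ be a new indeterminate, and put
\[
M_\lambda=M_0+\lambda\sum_{p\in\cP}t_pE_p.
\]
Since $f_H$ is a linear form in the $t_p$, we have $\det M_\lambda=\lambda f_H$.

Consider $M_\lambda$ as a matrix over the principal ideal domain $L(C)[\lambda]$, where its determinant is zero. At $\lambda=0$ its adjugate is $uv^T$, which is nonzero over $L(C)$ because $v^TE_1u=1$. So the adjugate has rank one, and
\[
\adj M_\lambda=\alpha\beta^T\qquad\text{with }\alpha,\beta\in L(C)[\lambda]^N,\qquad M_\lambda\alpha=0.
\]
We have $\alpha(0)\beta(0)^T=uv^T$. After rescaling $\alpha$ and $\beta$ by mutually inverse elements of $L(C)$, we may assume that $\beta(0)=v$.

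Fix a closed point $q$. The entries of $v$ are among the coefficients of $\beta$, so $\nu_q(\beta)\le\nu_q(v)\le-d_q$. The entries of $\adj M_\lambda$ have bidegree at most $(k,k)$ in $(x,y)$, so $\nu_q(\adj M_\lambda)\ge-kd_q$. By~\eqref{eq:gauss},
\[
\nu_q(\alpha)=\nu_q(\adj M_\lambda)-\nu_q(\beta)\ge-(k-1)d_q.
\]
This holds for all $q$. Apply Lemma~\ref{lem:lift} to each coefficient of each entry of $\alpha$. We obtain a nonzero vector $\tilde\alpha$ over $L[\lambda][x,y]$, of bidegree at most $(k-1,k-1)$ in $(x,y)$, whose restriction to $C$ is $\alpha$.

Every entry of $M_\lambda\tilde\alpha$ vanishes on $C$, and is therefore divisible by $f_H$ in $L[\lambda][x,y]$. Since $x$ and $y$ are separated, no row of $M_\lambda$ contains both of them. So every entry of $M_\lambda\tilde\alpha$ has degree at most $k-1$ in $x$ or has degree at most $k-1$ in $y$. But $f_H$ has degree $k$ in both variables. Hence $M_\lambda\tilde\alpha=0$ over $L[\lambda][x,y]$. This contradicts $\det M_\lambda=\lambda f_H\neq0$.
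\end{proof}

We apply the lemma once to each kind of pair.

\begin{corollary}\label{cor:square}
Let $e\in E'$ and $K=\F(Z_H\setminus\{x_e,y_e\})$. The $K$-linear span of the entries of $v$ does not contain all of $1$, $x_e$, $y_e$ and $x_ey_e$.
\end{corollary}

\begin{proof}
Otherwise~\eqref{eq:square} would give $\nu_q(v)\le-d_q$ for every $q$, contrary to Lemma~\ref{lem:poles}.
\end{proof}

\begin{corollary}\label{cor:color}
For each $i\in V'$, exactly one of the vectors $u$ and $v$ depends on $w_i$.
\end{corollary}

\begin{proof}
Take $(x,y)=(w_i,\bar w_i)$. Let $a',a''$ be the degrees of $u$ in $x,y$, and let $b',b''$ be those of $v$. Then $a'+b'=a''+b''=k$. The set $\cP$ contains $1$, $x^k$, $y^k$ and $x^ky^k$. So~\eqref{eq:bilinear} gives $\nu_q(u)+\nu_q(v)\le-kd_q$ for every $q$. Since $\nu_q(u)\ge-a'd'_q-a''d''_q$, it follows that
\[
\nu_q(v)\le-b'd'_q-b''d''_q\qquad\text{for every }q.
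\]
If $b'$ and $b''$ were both positive, this would contradict Lemma~\ref{lem:poles}. So one of $b',b''$ is zero. By symmetry, one of $a',a''$ is zero. Now if $b'>0$, then $b''=0$, so $a''=k$, and so $a'=0$. Thus $(a',b')$ is $(k,0)$ or $(0,k)$.
\end{proof}

\subsection{Leading coefficients of the kernel vectors}

The length computation in the next proof is the usual one for ideals of maximal minors in codimension two.

\begin{lemma}\label{lem:link}
Let $i\in V'$, and suppose that $v$ does not depend on $w=w_i$. Let $u^*$ be the coefficient of $w^k$ in $u$. Then for every $e\in E'$, the vector $u^*$ depends on neither $x_e$ nor $y_e$.
\end{lemma}

\begin{proof}
Let $x\in\{x_e,y_e\}$. Put $a=\deg_xu$ and $b=\deg_xv$, so that $a+b=k$. Also $\deg_wu=k$, so $u^*\neq0$. We work on $S=\PP^1\times\PP^1$ over $K=\F(Z_H\setminus\{x,w\})$, with coordinates $x$ and $w$ in this order. Let $o$ be the corner $(\infty,\infty)$.

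\paragraph{Homogenization.}
The matrix $M_0$ has $k$ rows that contain $x$ and $k$ other rows that contain $w$. Its remaining rows are constant over $K$. Let $\delta_r$ be $(1,0)$, $(0,1)$ or $(0,0)$ for a row $r$ of the first, second or third kind. Homogenizing row $r$ to bidegree $\delta_r$ gives a map of vector bundles
\[
\hat M:\cO^N\longrightarrow\cG=\cO(1,0)^k\oplus\cO(0,1)^k\oplus\cO^{N-2k}.
\]
For all $j$, the product $u_jv_r$ is a cofactor of $M_0$ that omits row $r$, so it has bidegree at most $(k,k)-\delta_r$. Since $u$ has degrees $a$ and $k$, the entry $v_r$ has bidegree at most $(b,0)-\delta_r$. In particular, $v_r=0$ on the rows that contain $w$. Homogenize each $u_j$ to bidegree $(a,k)$ and each $v_r$ to bidegree $(b,0)-\delta_r$. This gives maps
\[
\hat u:\cO(-a,-k)\to\cO^N\qquad\text{and}\qquad\hat v^T:\cG\to\cO(b,0),
\]
with $\adj\hat M=\hat u\hat v^T$, $\hat M\hat u=0$ and $\hat v^T\hat M=0$.

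\paragraph{Zeros.}
The vector $\hat v$ has no zero on $S$. Indeed, it does not involve $w$. It has no zero with $x$ finite, because $v^TE_1u=1$. It has no zero with $x=\infty$, because some entry $v_r$ has degree exactly $b$, and such a row has $\delta_r=(0,0)$.

Let $\hat p$ be the homogenization of $p\in\cP$ to bidegree $(k,k)$ in $(x,w)$. By~\eqref{eq:bilinear}, each $\hat p$ lies in the ideal generated by the entries of $\hat u$. The set $\cP$ contains monomials whose exponents in $(x,w)$ are $(0,0)$, $(0,k)$ and $(k,0)$: namely $1$, $w^k$ and a triple monomial. Their only common zero is $o$. So $\hat u$ has no zero other than $o$.

\paragraph{The first count.}
Let $\cE$ be the kernel of $\hat v^T$. It is a vector bundle of rank $N-1$ that contains the image of $\hat M$. Let $Q$ be the cokernel of $\hat M:\cO^N\to\cE$. Near any point, some entry $\hat v_r$ is a unit. There $Q$ is the cokernel of the $(N-1)\times N$ matrix obtained from $\hat M$ by deleting row $r$. The maximal minors of this matrix are $\pm\hat u_j\hat v_r$, and by Cramer's rule they annihilate $Q$. Hence $Q$ is annihilated by the entries of $\hat u$ and is supported at $o$.

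A local section of the kernel of $\hat M$ has the form $h\hat u$ for a rational section $h$ of $\cO(-a,-k)$. Then $h$ is regular away from $o$. It is also regular at $o$, because $S$ is a smooth surface. We thus have exact sequences
\[
0\to\cO(-a,-k)\to\cO^N\to\cE\to Q\to0\qquad\text{and}\qquad 0\to\cE\to\cG\to\cO(b,0)\to0.
\]
Twist both by $\cO(-1,-1)$. By~\eqref{eq:cohom}, the twists of $\cO^N$, $\cG$ and $\cO(b,0)$ have Euler characteristic zero, and hence so does the twist of $\cE$. Therefore
\begin{equation}\label{eq:length}
\dim_KQ=\chi(\cO(-a-1,-k-1))=ak.
\end{equation}

\paragraph{The second count.}
Let $\xi=1/x$ and $\eta=1/w$ be the local coordinates at $o$. If $p$ has exponents $(k,0)$ in $(x,w)$, then near $o$ the form $\hat p$ is a nonzero constant times $\eta^k$. So $\eta^kQ=0$. Each quotient $\eta^jQ/\eta^{j+1}Q$ is an image of $Q/\eta Q$, and hence
\begin{equation}\label{eq:filter}
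\dim_KQ\le k\cdot\dim_K(Q/\eta Q).
\end{equation}
The module $Q/\eta Q$ is the cokernel of an $(N-1)\times N$ matrix over the discrete valuation ring $K[\xi]_{(\xi)}$. Up to units, the maximal minors of this matrix are the entries of $\xi^au^*(1/\xi)$. By the Smith normal form, $\dim_K(Q/\eta Q)$ is the least order in $\xi$ of these entries, which is $a-\deg_xu^*$.

Now~\eqref{eq:length} and~\eqref{eq:filter} give $ak\le k(a-\deg_xu^*)$. So $\deg_xu^*=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sound}}

Give the vertex $i\in V'$ color $1$ if $u$ depends on $w_i$, and color $2$ if $v$ does. By Corollary~\ref{cor:color}, every vertex receives exactly one color. Suppose that a triple $e\in E'$ is monochromatic. After transposing $M$ if necessary, we may assume that $v$ depends on none of $w_{e_1},w_{e_2},w_{e_3}$.

Let $m\in\{1,\,x_e,\,y_e,\,x_ey_e\}$. By Definition~\ref{def:f}, there is $i\in\{e_1,e_2,e_3\}$ such that $p=w_i^km$ belongs to $\cP$. Comparing the coefficients of $w_i^k$ in~\eqref{eq:bilinear} gives
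\[
m=v^TE_p\,u^*,
\]
where $u^*$ is the coefficient of $w_i^k$ in $u$. By Lemma~\ref{lem:link}, the vector $E_pu^*$ has its entries in $K=\F(Z_H\setminus\{x_e,y_e\})$. So $m$ lies in the $K$-linear span of the entries of $v$. This holds for all four choices of $m$, which contradicts Corollary~\ref{cor:square}. Hence the coloring is proper. \qed

\section{Hardness of Recognition, Learning and Minor Assignment}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $H_0$ be an instance, and let $n_0$ be the number of variables of $f_{H_0}$. Let $H$ be the disjoint union of $r=n_0^{\lceil1/\varepsilon\rceil}$ copies of $H_0$. The reduction outputs $f=f_H$, which can be written down in polynomial time. Each monomial of $f$ has its own variable $t_p$, so there are at most $n$ monomials. The number of variables satisfies $n\le rn_0\le r^{1+\varepsilon}$, and hence $n^{1-\varepsilon}\le r$.

If $H_0$ has a proper coloring, then so does $H$, and Lemma~\ref{lem:complete} gives the first case. Suppose that $H_0$ has no proper coloring, and take any representation of $f$ over any extension of $\F$. Apply Theorem~\ref{thm:sound} to each copy $H'$ of $H_0$. It shows that $Z_{H'}$ contains a variable of rank greater than $k$. These $r$ sets of variables are disjoint, so we are in the second case. \qed

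\subsection{Proof of Theorem~\ref{thm:learn}}

Given an instance, construct the polynomial $f$ of Theorem~\ref{thm:main}. Run the learner on $f$, answering its queries from the list of monomials, and stop it if it exceeds its polynomial time bound. Accept if and only if it outputs matrices $A_0,\dots,A_n$ that pass two tests. The first test is that fewer than $n^{1-\varepsilon}$ of $A_1,\dots,A_n$ have rank greater than $k$. The second is that~\eqref{eq:rep} holds at a random point. We draw the point from a set large enough that a false identity passes with probability at most $1/3$~\cite{Sch80,Zip79}, using an extension field if necessary.

In the first case of Theorem~\ref{thm:main}, we accept with probability at least $2/3$. In the second case, no output that passes the first test satisfies~\eqref{eq:rep}, so we accept with probability at most $1/3$. Hence $\NP\subseteq\BPP$, which implies $\NP=\RP$~\cite{Ko82}. \qed

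\subsection{Proof of Theorem~\ref{thm:pmap}}

Given an instance $H$, let $g=1+f_H$, and name its variables $z_1,\dots,z_n$. Take either $d_i=k$ for all $i$, or $d_i=\deg_{z_i}g$ for all $i$. In both cases $d_i=k$ for the variables of $Z_H$, and $d_i\geq1$ for the others. Note that $g$ arises from $f_H$ by adding $1$ to the variable $t_p$ with $p=1$. In a determinantal representation, this substitution and its inverse change only the constant matrix.

Suppose that $H$ has a proper coloring. By Lemma~\ref{lem:complete}, we have $g=\det(A_0+\sum_iz_iA_i)$ with $\rank A_i\le d_i$. Here $\det A_0=g(0)=1$. Write $A_i=P_iR_i^T$, where $P_i$ and $R_i$ have $d_i$ columns, and put $P=(P_1\mid\dots\mid P_n)$ and $R=(R_1\mid\dots\mid R_n)$. Then
\[
g=\det(A_0+PZ_dR^T)=\det(I+Z_d\,R^TA_0^{-1}P).
\]
Conversely, suppose that $g=\det(I+Z_dA)$. In this representation, $z_i$ has rank at most $d_i$. So $f_H$ has a representation in which every variable of $Z_H$ has rank at most $k$. By Theorem~\ref{thm:sound}, $H$ has a proper coloring. \qed

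\appendix

\section{Proofs Omitted from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:separate}]
Write the coefficient matrix of each $z\in Z$ as $P_zR_z^T$, where $P_z$ and $R_z$ have exactly $k$ columns. Then $M=B+PDR^T$. Here $B$ does not involve the variables of $Z$, the matrices $P$ and $R$ are constant, and $D=\bigoplus_{z\in Z}zI_k$. Put
\[
M'=\begin{pmatrix}B&P&0\\0&-I&D\\R^T&0&-I\end{pmatrix}.
\]
The lower right block $\left(\begin{smallmatrix}-I&D\\0&-I\end{smallmatrix}\right)$ has determinant $1$ and inverse $\left(\begin{smallmatrix}-I&-D\\0&-I\end{smallmatrix}\right)$. Its Schur complement in $M'$ is $B+PDR^T=M$. So $\det M'=\det M$. The variables of $Z$ occur only on the diagonal of $D$, and all other variables occur only in $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abp}]
Let $W$ be the labeled adjacency matrix of $G$. It is nilpotent and has zero diagonal. So $\det(W-I)=(-1)^r$, and $f$ is the $(s,s')$ entry of $(I-W)^{-1}=\sum_{j\geq0}W^j$. Let $\mathbf e_s$ and $\mathbf e_{s'}$ be the standard basis vectors. Taking a Schur complement gives
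\[
\det\begin{pmatrix}W-I&\mathbf e_{s'}\\ \mathbf e_s^T&0\end{pmatrix}=(-1)^r\,\mathbf e_s^T(I-W)^{-1}\mathbf e_{s'}=(-1)^rf.
\]
Appending a $1\times1$ diagonal block equal to $(-1)^r$ corrects the sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
The form $x_0y_0$ vanishes on $C$ to order $d_q$ at each closed point $q$. Hence $(x_0y_0)^{k-1}\varphi$ is a rational section of $\cO_C(k-1,k-1)$ with no poles. Since $C$ is regular, it is a global section. Multiplication by the equation of $C$ gives an exact sequence
\[
0\to\cO(-1,-1)\to\cO(k-1,k-1)\to\cO_C(k-1,k-1)\to0.
\]
By~\eqref{eq:cohom} we have $H^1(\cO(-1,-1))=0$, so our section is the restriction of a form of bidegree $(k-1,k-1)$. Dividing this form by $(x_0y_0)^{k-1}$ gives the required polynomial.
\end{proof}

\end{document}
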